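\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newtheorem*{theorem}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Md}[1]{\mathsf{#1}}
\newcommand{\Muv}{\mathsf{M}(u,v)}
\newcommand{\Auv}{\mathsf{A}_1(u,v)}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ftw}{\mathsf{F}^{\mathrm{tw}}}
\newcommand{\CD}[2]{{}^{[#1]}\mathsf{C}^{\mathsf{D}}_{#2}}
\newcommand{\CE}[2]{{}^{[#1]}\mathsf{C}^{\mathsf{E}}_{#2}}
\newcommand{\CS}[2]{{}^{[#1]}\mathsf{C}^{+}_{#2}}
\newcommand{\Nf}[3]{\mathrm{N}^{(#1)\,#3}_{#2}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\ang}[1]{\langle #1\rangle}

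\begin{document}

\title{The twisted sector of the $N=2$ minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Neveu-Schwarz and Ramond sectors of the $N=2$ superconformal minimal models are now well understood. We determine the third, twisted, sector of all these models, unitary or not. Its category of modules, with no grading or finiteness assumption, is isomorphic to that of the corresponding admissible-level $\slt$ vertex operator algebra. The positive-energy twisted modules are therefore completely reducible, even when the model is logarithmic. We classify them, give their branching rules and characters, and compute their fusion products with every Neveu-Schwarz weight module.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The $N=2$ superconformal algebra has three sectors. The Neveu-Schwarz and Ramond sectors are related by spectral flow. The twisted sector, in which the Heisenberg field has half-integer modes, is not related to them in this way. Its unitary highest-weight modules were listed in \cite{BFK}, built from parafermionic disorder fields in \cite{ZF} and treated rigorously in \cite{Ioh}. Its Verma modules were analysed in \cite{DG,IK}, families of irreducibles without a highest weight were constructed in \cite{CSX}, and its vertex-algebraic formulation is discussed in \cite{Bar}.

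The minimal models $\Muv$ are the simple quotients of the non-simple universal $N=2$ vertex operator superalgebras. They are unitary for $v=1$ and logarithmic for $v>1$. Creutzig, Liu, Ridout and Wood \cite{CLRW} used the Kazama-Suzuki coset to obtain their irreducible Neveu-Schwarz and Ramond weight modules, with branching rules, characters and (Grothendieck) fusion rules, from those of the $\slt$ minimal models $\Auv$. The conjectural parts of that picture have since been settled. The projective modules were found in \cite{ACK}, rigidity and the fusion rules were proved in \cite{CMY,Cre,NORW}, and the weight modules of $\Auv$ were related to quantum $\mathfrak{sl}(2|1)$ in \cite{CL}.

The twisted sector is mentioned in \cite{CLRW}, but is set aside. As far as we know, even the list of twisted irreducibles of $\Muv$ has not been determined for $v>1$. The purpose of this paper is to extend each of the main results of \cite{CLRW} to this sector.

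\subsection{Cosets without a charge grading}

The usual correspondence between $N=2$ and $\slt$ modules \cite{FST,Ada,Sat} sorts states by the eigenvalue of a Heisenberg zero mode. The twisted sector has no such mode. This turns out to be a simplification, for two reasons. First, there is only one twisted Fock space, so each branching rule has only one term. Second, conjugation is an inner automorphism of $\slt$, so twisted $\Auv$-modules are untwisted ones written in the principal picture.

We extract the coset module by quotienting by the Heisenberg creation modes, instead of looking for vectors killed by the annihilation modes. This needs no lower bound on conformal dimensions. It gives explicit formulae for $N=2$ fields acting on the very same vector space as the $\slt$ fields. These are one-sided relatives of the $Z$-operators of Lepowsky and Wilson \cite{LW}.

\subsection{Fusion and the Awata--Yamada rules}

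Awata and Yamada \cite{AY}, and later Feigin and Malikov \cite{FM}, computed the three-point couplings of admissible $\slt$ modules that are highest-weight for three different Borel subalgebras. Their rules differ from the fusion rules of the weight modules of $\Auv$. We shall see that they govern the fusion of the atypical irreducible $\Muv$-modules with the twisted ones. We rederive them by the same method, the decoupling of singular vectors, and extend the calculation to the typical modules.

Reducible modules need another idea. We let two families of typical modules collide, together with their intertwining operators. The limit is a reducible module carrying enough intertwining operators to show that fusion with a twisted module is exact.

\subsection{Outline and Results}

Section~\ref{sec:alg} introduces twisted modules, which we do not require to be graded by parity, and the functor $\Pi$ that negates their fermionic fields. Section~\ref{sec:coset} reviews the coset, its inverse and the Neveu-Schwarz modules. The irreducible ones are the atypicals $\CD{i}{p;r,s}$ and the typicals $\CE{i}{p;r,s}$, where $i\in\{0,2\}$ records parity. Throughout, $\Nf{w}{a,b}{c}$ is $1$ if $|a-b|<c<\min\{a+b,2w-a-b\}$ and $a+b+c$ is odd, and is $0$ otherwise. Our results are as follows.

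\begin{theorem}
Let $u\ge2$ and $v\ge1$ be coprime and put $t=u/v$.
\begin{enumerate}
\item The category of all twisted $\Muv$-modules is isomorphic to the category of all untwisted weak $\Auv$-modules. The same holds for the universal algebras, for every $t\in\CC\setminus\{0\}$.
\item Every positive-energy twisted $\Muv$-module is a direct sum of irreducibles. There are exactly $(u-1)v$ of these, namely $\T_{r,s}$ with $1\le r\le u-1$ and $0\le s\le v-1$. The ground state of $\T_{r,s}$ has conformal dimension $\frac{\cc}{24}+\frac1{4t}\bigl(r-t(s+\frac12)\bigr)^2$, and $\Pi\T_{r,s}\cong\T_{u-r,v-1-s}$. The branching rules and characters are \eqref{eq:branch} and \eqref{eq:char}.
\item For all allowed $p$, and with sums over $1\le r''\le u-1$ and $0\le s''\le v-1$,
\begin{align}
\CD{i}{p;r,s}\times\T_{r',s'}&\cong\bigoplus_{r'',s''}\Nf{u}{r,r'}{r''}\,\Nf{2v}{2s+1,2s'+1}{2s''+1}\;\Pi^{s+s'+s''+i/2}\,\T_{r'',s''},\label{eq:fusD}\\
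\CE{i}{p;r,s}\times\T_{r',s'}&\cong\bigoplus_{r'',s''}\Nf{u}{r,r'}{r''}\Bigl(\Nf{2v}{2s-1,2s'+1}{2s''+1}+\Nf{2v}{2s+1,2s'+1}{2s''+1}\Bigr)\Pi^{s+s'+s''+i/2}\,\T_{r'',s''}.\label{eq:fusE}
\end{align}
\item For every Neveu-Schwarz weight module $\Md{M}$, the product $\Md{M}\times\T_{r,s}$ is the direct sum of the products of $\T_{r,s}$ with the composition factors of $\Md{M}$. Moreover, $(\Md{M}\times\Md{M}')\times\T_{r,s}\cong\Md{M}\times(\Md{M}'\times\T_{r,s})$ for any two such modules.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are proved in Sections~\ref{sec:branch} and~\ref{sec:char}. Parts (iii) and (iv) are proved in Section~\ref{sec:fusion}, using an $\slt$ calculation given in Appendix~\ref{app:sl2}. The last isomorphism in (iv) comes from comparing multiplicities; we do not construct coherent associativity constraints. We also give the fusion rules only for Neveu-Schwarz modules, and not for their Ramond spectral flows.

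\section{$N=2$ algebras}\label{sec:alg}

\subsection{Algebraic preliminaries}

We follow the conventions of \cite{CLRW}. The universal $N=2$ algebra of central charge $\cc$ is strongly generated by the energy-momentum tensor $T$, a boson $J$ of dimension $1$ and fermions $G^\pm$ of dimension $\frac32$. The last three are primary and satisfy
\begin{equation}
\begin{gathered}
J(z)J(w)\sim\frac{\cc/3}{(z-w)^2},\qquad J(z)G^\pm(w)\sim\frac{\pm G^\pm(w)}{z-w},\qquad G^\pm(z)G^\pm(w)\sim0,\\
G^\pm(z)G^\mp(w)\sim\frac{2\cc/3}{(z-w)^3}\pm\frac{2J(w)}{(z-w)^2}+\frac{2T(w)\pm\partial J(w)}{z-w}.
\end{gathered}
\end{equation}
We write $\cc=3-6/t$ and $k=t-2$, and fix a square root of $t$. For $t=u/v$, with $u\ge2$ and $v\ge1$ coprime, the simple quotient is $\Muv$. Conjugation is the automorphism $\gamma$ that fixes $T$, negates $J$ and exchanges $G^+$ with $G^-$.

\subsection{Twisted representations}

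A \emph{twisted module} will mean a weak $\gamma$-twisted module. No grading is assumed, not even by parity. This makes sense because the signs in the twisted Jacobi identity only involve the parities of fields. If $\T$ is a twisted module, let $\Pi\T$ be the same space with $G^\pm$ replaced by $-G^\pm$. A parity grading of $\T$ is then an isomorphism $\T\to\Pi\T$ whose square is the identity.

On a twisted module, $J$ has modes $J_n$ with $n\in\ZZ+\frac12$, and $G^-(z)$ is obtained from $G^+(z)$ by $z^{1/2}\mapsto-z^{1/2}$. The module structure is thus determined by $J(z)$ and
\begin{equation}
G(z)=-\ii\sqrt2\,G^+(z)=\sum_{n\in\frac12\ZZ}G_nz^{-n-3/2}.
\end{equation}
Setting $L_n=0$ for $n\notin\ZZ$ and $J_n=0$ for $n\in\ZZ$, we have
\begin{equation}
[J_m,G_n]=G_{m+n}\ \ (m\notin\ZZ),\qquad\{G_m,G_n\}=(-1)^{2n}\Bigl(2L_{m+n}+(m-n)J_{m+n}+\tfrac{\cc}{3}\bigl(m^2-\tfrac14\bigr)\delta_{m+n,0}\Bigr).
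\end{equation}
In particular, $G_0^2=L_0-\cc/24$. A twisted module, over this or any of the algebras below, is \emph{positive-energy} if it admits a $\frac12\ZZ_{\ge0}$-grading in which each mode of index $n$ has degree $-n$.

\section{The coset construction}\label{sec:coset}

\subsection{Free bosons and ghosts}\label{sec:free}

Let $\beta$ be a Heisenberg field of non-zero level, with conjugation $\beta\mapsto-\beta$. Its twisted Fock space is $\Ftw=\CC[\beta_{-1/2},\beta_{-3/2},\dots]$. Every positive-energy twisted module $\Md{X}$ factorises as
\begin{equation}\label{eq:SvN}
\Md{X}\cong\Ftw\otimes(\Md{X}/\beta_{<0}\Md{X}),\qquad\beta_{<0}\Md{X}=\sum_{n>0}\beta_{-n}\Md{X},
\end{equation}
and fields commuting with $\beta$ act on the second factor \cite[Thm.~1.7.3]{FLM}. Here and below, sums over $n>0$ run over $\frac12,\frac32,\dots$. We put
\begin{equation}
\mathcal{E}(\beta;z)=\exp\Bigl(\sum_{n>0}\frac{\beta_{-n}}{n}z^n\Bigr)\exp\Bigl(-\sum_{n>0}\frac{\beta_n}{n}z^{-n}\Bigr).
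\end{equation}

We need two rank-one lattice superalgebras. The ghost algebra $\bc$ has fermions with $b(z)c(w)\sim(z-w)^{-1}$ and Heisenberg field $Q={:}bc{:}$. Its negative-definite counterpart $\Lambda$ has a Heisenberg field $\varphi$ of level $-1$ and fermions $\psi^\pm=e^{\pm\varphi}$ with $\psi^+(z)\psi^-(w)=(z-w)+(z-w)^2\varphi(w)+\cdots$. In each case, conjugation exchanges the two fermions. The twisted vertex operator construction \cite{FLM,BK} makes the twisted Fock spaces of $Q$ and $\varphi$ into twisted modules $\Md{B}$ and $\Md{B}'$ of $\bc$ and $\Lambda$, respectively, with
\begin{equation}\label{eq:twvo}
c(z)=\tfrac{\ii}{2}z^{-1/2}\mathcal{E}(-Q;z),\qquad\psi^+(z)=2\ii z^{1/2}\mathcal{E}(\varphi;z).
\end{equation}
The fields $b(z)$ and $\psi^-(z)$ are obtained by $z^{1/2}\mapsto-z^{1/2}$. Neither module has a parity grading.

\subsection{The $\slt$ minimal models}\label{sec:sl2}

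The simple affine vertex operator algebra $\Auv$ of $\slt$ at level $k$ has the usual generators $e$, $h$ and $f$. Conjugation exchanges $e$ with $f$ and negates $h$. It is diagonal in the second $\slt$-triple
\begin{equation}\label{eq:triple}
E=\tfrac12(h-e+f),\qquad H=e+f,\qquad F=\tfrac12(h+e-f),
\end{equation}
and equals $\exp(\pi\ii H_0/2)$. By Li's construction for inner automorphisms \cite{Li}, the substitution
\begin{equation}\label{eq:li}
E(z)\mapsto z^{-1/2}E(z),\qquad H(z)\mapsto H(z)-\tfrac{k}{2}z^{-1},\qquad F(z)\mapsto z^{1/2}F(z)
\end{equation}
identifies the untwisted weak modules with the twisted ones. This holds for both $\Auv$ and its universal cover, and we shall use it without further comment.

Under \eqref{eq:li}, the positive-energy twisted modules are those with a lower-bounded principal gradation, in which $E_{-1}$ and $F_0$ have degree $\frac12$. This is the gradation defined by the shifted energy-momentum tensor $T^{\mathrm{aff}}+\frac14\partial H$. Dong, Li and Mason \cite{DLM}, see also \cite{AM}, proved that $\Auv$ is rational with respect to it. That is, \emph{every such module is a direct sum of the irreducibles $\Md{L}(\lambda_{r,s})$} with highest weights, relative to \eqref{eq:triple},
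\begin{equation}\label{eq:adm}
\lambda_{r,s}=r-1-ts,\qquad1\le r\le u-1,\quad0\le s\le v-1.
\end{equation}

We also need the irreducible positive-energy weight modules relative to the original triple $(e,h,f)$. Let $\Md{D}_{r,s}$ be the one with highest weight \eqref{eq:adm}. Its ground states form the $r$-dimensional $\slt$-module if $s=0$, and a Verma module otherwise. For $1\le s\le v-1$ and $\lambda\ne\lambda_{r,s},\lambda_{u-r,v-s}\bmod2$, there is also a relaxed module $\Md{E}_{\lambda;r,s}$. Its space of ground states has one $h$-eigenvector for each weight in $\lambda+2\ZZ$, and $e$ and $f$ act bijectively on it. In all cases, the Casimir element acts on the ground states as
\begin{equation}\label{eq:cas}
(H+1)^2+4FE=(H-1)^2+4EF=(r-ts)^2.
\end{equation}

\subsection{The embeddings}

The Kazama-Suzuki embedding of $\Muv$ in $\Auv\otimes\bc$, and a Heisenberg field $a$ commuting with it, are given by
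\begin{equation}\label{eq:KS}
G^+=\sqrt{2/t}\;ec,\qquad G^-=\sqrt{2/t}\;fb,\qquad J=(h-kQ)/t,\qquad a=h+2Q.
\end{equation}
The inverse embedding of $\Auv$ in the even part of $\Muv\otimes\Lambda$ is given by
\begin{equation}\label{eq:FST}
e=\ii\sqrt{t/2}\;G^+\psi^+,\qquad f=\ii\sqrt{t/2}\;G^-\psi^-,\qquad h=tJ+k\varphi,\qquad a'=J+\varphi.
\end{equation}
Both are also defined for the universal algebras \cite{FST,Ada,Sat}, and both commute with conjugation. The levels of $a$ and $a'$ are $2t$ and $-2/t$.

\subsection{Neveu-Schwarz modules}\label{sec:NS}

A \emph{weight module} for $\Muv$ will mean a parity-graded Neveu-Schwarz module of finite length, with highest-weight composition factors, on which $J_0$ is diagonalisable. Jordan blocks for $L_0$ are allowed and morphisms preserve parity. We shall use three known results.

The first is from \cite[Secs.~4 and~5]{CLRW}. If $\Md{N}$ is $\Md{D}_{r,s}$ or $\Md{E}_{\lambda;r,s}$, then
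\begin{equation}\label{eq:NSbranch}
\Md{N}\otimes\bc\cong\bigoplus_p\Md{F}_p\otimes\Md{C}_p,
\end{equation}
where $\Md{F}_p$ is a Fock space for $a$ and $p$ runs over $\lambda_{r,s}+2\ZZ$ or $\lambda+2\ZZ$, respectively. We denote $\Md{C}_p$ by $\CD{0}{p;r,s}$ or $\CE{0}{p;r,s}$, and use the label $[2]$ for its parity reversal. These modules are irreducible and exhaust the irreducible weight modules. (Those with $s=0$ are said to be of $\Md{L}$-type in \cite{CLRW}.) The highest-weight vector of $\CE{i}{p;r,s}$ has charge $p/t$ and conformal dimension $((r-ts)^2-1-p^2)/4t$. Its character and supercharacter depend on $p$ only through a factor $z^{p/t}q^{-p^2/4t}$. At $p\in\lambda_{r,s}+2\ZZ$, the same formulae describe a reducible standard module $\CS{i}{p;r,s}$, whose class in the Grothendieck group is
\begin{equation}\label{eq:std}
\bigl[\CS{i}{p;r,s}\bigr]=\bigl[\CD{i}{p;r,s}\bigr]+\bigl[\CD{i+2}{p+t;r,s-1}\bigr].
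\end{equation}
Here $i$ is taken modulo $4$.

Second, the two cosets give mutually inverse equivalences between blocks of weight modules \cite{FST,Sat}. In particular, $\Md{C}_p\otimes\Lambda$ contains the tensor product of $\Md{N}$ with a Fock space for $a'$, and this submodule has a definite parity.

Third, the $\Md{E}_{\lambda;r,s}$ are projective among the finitely generated weight $\Auv$-modules, and the projective covers of the other irreducibles are extensions of two standard modules \cite{ACK}. Through the equivalences, this says the following when $v>1$. The typicals $\CE{i}{p;r,s}$ are projective weight modules. Each atypical irreducible $\Md{D}$ has a projective cover $\Md{P}$ with
\begin{equation}\label{eq:proj}
[\Md{P}]=[\Md{S}_1]+[\Md{S}_2].
\end{equation}
Here, $\Md{S}_1$ and $\Md{S}_2$ are standard modules of the form \eqref{eq:std}, their labels $p$ differ by $t$ or $2t$, and each contains $\Md{D}$ once. For $v=1$, all weight modules are completely reducible.

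\section{Branching rules}\label{sec:branch}

\subsection{Arbitrary modules}\label{sec:equiv}

Let $\Md{N}$ be any twisted $\Auv$-module. By \eqref{eq:KS}, $\Md{N}\otimes\Md{B}$ is a twisted $\Muv$-module with a commuting action of $a$. Hence so is its quotient
\begin{equation}
\Phi(\Md{N})=(\Md{N}\otimes\Md{B})\big/a_{<0}(\Md{N}\otimes\Md{B}).
\end{equation}
Filtering $\Md{B}$ by polynomial degree shows that $\Md{N}\otimes\Md{B}$ is freely generated from $\Md{N}\otimes1$ by the $a_{-n}=h_{-n}+2Q_{-n}$, $n>0$. Thus $w\mapsto w\otimes1$ identifies $\Md{N}$ with $\Phi(\Md{N})$ as a vector space.

To find the action, note that the positive modes of $Q$ kill $w\otimes1$. In the quotient, a polynomial in the $Q_{-n}$ that acts last may be replaced by the same polynomial in the $-\frac12h_{-n}$. Substituting \eqref{eq:twvo} into \eqref{eq:KS} therefore gives
\begin{equation}\label{eq:forward}
J_n=\frac{h_n}{t},\quad J_{-n}=\frac{h_{-n}}{2}\quad(n>0),\qquad G(z)=(tz)^{-1/2}\exp\Bigl(\sum_{n>0}\frac{h_{-n}}{2n}z^n\Bigr)e(z).
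\end{equation}

Conversely, let $\T$ be any twisted $\Muv$-module. Although neither factor has a parity grading, $\T\otimes\Md{B}'$ is a twisted module for the even part of $\Muv\otimes\Lambda$. Indeed, we let $A\otimes A'$ act as $A(z)\otimes A'(z)$ if both fields are even, and as $\ii A(z)\otimes A'(z)$ if both are odd. The factor $\ii^2$ then supplies the sign in the product of two fields of the second kind. By \eqref{eq:FST}, the quotient $\Psi(\T)$ of $\T\otimes\Md{B}'$ by the image of the creation modes of $a'$ is a twisted $\Auv$-module. As before, its underlying space is $\T$. Now $\varphi_{-n}$ is replaced by $-J_{-n}$, and we find
\begin{equation}\label{eq:backward}
h_n=tJ_n,\quad h_{-n}=2J_{-n}\quad(n>0),\qquad e(z)=(tz)^{1/2}\exp\Bigl(-\sum_{n>0}\frac{J_{-n}}{n}z^n\Bigr)G(z).
\end{equation}

The fields displayed in \eqref{eq:forward} and \eqref{eq:backward} determine the respective module structures, and the two sets of formulae are mutually inverse. Both functors act as the identity on linear maps. Hence $\Phi$ and $\Psi$ are inverse isomorphisms of categories. The argument applies equally to the universal algebras. Together with \eqref{eq:li}, this proves part (i) of the theorem.

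\subsection{Positive-energy modules}

The formulae \eqref{eq:forward} and \eqref{eq:backward} preserve the indices of modes, so $\Phi$ and $\Psi$ preserve the positive-energy property. By Section~\ref{sec:sl2}, every positive-energy twisted $\Muv$-module is therefore a direct sum of the mutually inequivalent irreducibles $\T_{r,s}=\Phi(\Md{L}(\lambda_{r,s}))$. By \eqref{eq:SvN}, the branching rules for the two cosets are
\begin{equation}\label{eq:branch}
\Md{L}(\lambda_{r,s})\otimes\Md{B}\cong\Ftw\otimes\T_{r,s},\qquad\T_{r,s}\otimes\Md{B}'\cong\Ftw\otimes\Md{L}(\lambda_{r,s}).
\end{equation}

The space of ground states of $\T_{r,s}$ is one-dimensional. As $e=\frac12(H+F-E)$, the twisted zero mode of $e$ acts on it as $\frac12(\lambda_{r,s}-\frac k2)$. By \eqref{eq:forward}, $G_0$ then acts as
\begin{equation}\label{eq:g}
g_{r,s}=\frac{r-t(s+\frac12)}{2\sqrt t},
\end{equation}
and $L_0$ acts as $\cc/24+g_{r,s}^2$. The numbers $g_{r,s}$ are distinct and satisfy $g_{u-r,v-1-s}=-g_{r,s}$. It follows that
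\begin{equation}\label{eq:flip}
\Pi\T_{r,s}\cong\T_{u-r,v-1-s}.
\end{equation}

It is easy to restore parity. The graded positive-energy modules are again completely reducible. If $g_{r,s}\ne0$, then $\T_{r,s}\oplus\Pi\T_{r,s}$ is irreducible as a graded module. We have $g_{r,s}=0$ only when $u$ is even and $(r,s)=(\frac u2,\frac{v-1}2)$, and then $\T_{r,s}$ itself has two inequivalent gradings. These are all the graded irreducibles.

\section{Characters}\label{sec:char}

Since $\Phi$ preserves gradings, the character of $\T_{r,s}$ is a principal specialisation. The Kac--Wakimoto formula \cite{KW} expresses the character of $\Md{L}(\lambda_{r,s})$ as the sum, over $j\in\ZZ$, of the Verma characters with highest weights $\lambda_{2uj+r,s}$, minus those with highest weights $\lambda_{2uj-r,s}$. Up to a constant, the principal degree is $L_0^{\mathrm{aff}}-\frac14H_0$. On a highest-weight vector of weight $\lambda$, this equals $(\lambda-\frac k2)^2/4t$ plus a constant independent of $\lambda$. Its descendants contribute $\prod_{m\ge1}(1-q^m)^{-1}(1-q^{m-1/2})^{-2}$. Normalising by \eqref{eq:g}, we obtain
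\begin{equation}\label{eq:char}
\operatorname{tr}_{\T_{r,s}}q^{L_0-\cc/24}=\frac{\eta(q)}{\eta(q^{1/2})^2}\sum_{j\in\ZZ}\Bigl[q^{(2uj+r-t(s+1/2))^2/4t}-q^{(2uj-r-t(s+1/2))^2/4t}\Bigr],
\end{equation}
where $\eta$ is Dedekind's function. This completes the proof of part (ii).

Once the highest weights \eqref{eq:g} are known, the characters can also be deduced from the structure theory of twisted Verma modules in \cite{IK}. Note that only eta and theta functions occur in \eqref{eq:char}. The Appell-Lerch sums needed for the untwisted atypical characters \cite{CLRW} are absent.

\section{Fusion rules}\label{sec:fusion}

\subsection{Intertwining maps}\label{sec:int}

Let $\Md{M}$ be an untwisted parity-graded module over one of our algebras. Let $\T'$ and $\T''$ be positive-energy twisted modules with finite-dimensional graded pieces. An \emph{intertwining map} $I$ assigns to $m\in\Md{M}$, linearly, a linear map $I(m)$ from $\T'$ to the product of the graded pieces of $\T''$. We require that for all fields $A$ and vectors $m$ of definite parity, all $w\in\T'$ and all $w^*$ in the graded dual of $\T''$, the series
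\begin{equation}\label{eq:three}
\ang{w^*,A(z)I(m)w},\qquad(-1)^{|A||m|}\ang{w^*,I(m)A(z)w},\qquad\ang{w^*,I(A(z-1)m)w}
\end{equation}
be the expansions, at $x=\infty$, $0$ and $1$, of one rational function of $x=z^{1/2}$ with poles only at $0$, $\pm1$ and $\infty$. This is the Jacobi identity of a (possibly logarithmic) twisted intertwining operator \cite{Xu}, evaluated at $1$. As usual, it suffices to impose it for generating fields $A$. We denote the space of intertwining maps by $\Int(\Md{M};\T',\T'')$. By complete reducibility, the fusion product for $\Muv$ is
\begin{equation}
\Md{M}\times\T'=\bigoplus_{r'',s''}\Int(\Md{M};\T',\T_{r'',s''})^*\otimes\T_{r'',s''}.
\end{equation}

Two remarks will be useful. First, comparing the first and third series in \eqref{eq:three} shows that, for any mode $A_n$, each matrix element of $I(A_nm)$ is a finite $\QQ$-linear combination of matrix elements of $I(m)$ composed with modes of $A$. In particular, the vectors of definite parity killed by $I$ span a submodule. Second, reversing the parity of $\Md{M}$ has the same effect on \eqref{eq:three} as replacing $\T'$ by $\Pi\T'$. After multiplying $I(m)$ by $(-1)^{|m|}$, it also has the same effect as replacing $\T''$ by $\Pi\T''$.

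\subsection{Irreducible modules}

Let $\Md{N}$ and $\Md{C}_p$ be as in \eqref{eq:NSbranch}. Fix an irreducible positive-energy $\T''$ and, for another such module $\T'$, put
\begin{equation}
d_{\mathrm{aff}}(\T')=\dim\Int(\Md{N};\Psi(\T'),\Psi(\T'')),\qquad d(\T')=\dim\Int(\Md{C}_p;\T',\T'').
\end{equation}
We claim that these numbers are equal.

Take a non-zero intertwining map for $\Auv$ and tensor it with the action of $\bc$ on $\Md{B}$, evaluated at $z=1$. The result is an intertwining map for $\Auv\otimes\bc$. As $\Md{N}\otimes\bc$ is irreducible, its restriction to $\Md{F}_p\otimes\Md{C}_p$ is non-zero. By \eqref{eq:branch}, its source and target are $\Ftw\otimes\T'$ and $\Ftw\otimes\T''$. Inserting the ground states of the three Fock spaces gives an element of $\Int(\Md{C}_p;\T',\T'')$. This element is non-zero, because the Ward identities for $a$ remove creation modes from any of the Fock spaces and so express every matrix element in terms of those on the ground states. The construction is linear, so $d_{\mathrm{aff}}(\T')\le d(\T')$.

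Conversely, take $0\ne I\in\Int(\Md{C}_p;\T',\T'')$. For $m\in\Md{C}_p$ and $A'\in\Lambda$, send $m\otimes A'$ to $I(m)\otimes A'(1)$ if both are even, and to $\ii I(m)\otimes A'(1)$ if both are odd. As in Section~\ref{sec:equiv}, this is an intertwining map for the even part of $\Muv\otimes\Lambda$. It is defined on the even part of $\Md{C}_p\otimes\Lambda$, which is irreducible. If the copy of $\Md{N}$ described in Section~\ref{sec:NS} is even, the previous argument gives $d(\T')\le d_{\mathrm{aff}}(\T')$. If it is odd, we reverse the parity of $\Md{C}_p$ and get $d(\Pi\T')\le d_{\mathrm{aff}}(\T')$ for all $\T'$. But then
\begin{equation}
d_{\mathrm{aff}}(\T')\le d(\T')\le d_{\mathrm{aff}}(\Pi\T')\le d(\Pi\T')\le d_{\mathrm{aff}}(\T').
\end{equation}
The claim follows in either case.

The numbers $d_{\mathrm{aff}}$ are computed in Appendix~\ref{app:sl2}. For $\Md{N}=\Md{D}_{r,s}$, the answer is \eqref{eq:fusD} with $i=0$. For $\Md{N}=\Md{E}_{\lambda;r,s}$, it is the sum of the answers for $\Md{D}_{r,s}$ and $\Md{D}_{u-r,v-s}$. In the second of these, replace $(r'',s'')$ by $(u-r'',v-1-s'')$ and use \eqref{eq:flip} together with $\Nf{w}{w-a,b}{w-c}=\Nf{w}{a,b}{c}$. The result is \eqref{eq:fusE} with $i=0$. The case $i=2$ follows from the second remark in Section~\ref{sec:int}, and part (iii) is proved.

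\subsection{Reducible modules}

Fix irreducibles $\T'$ and $\T''$, and write $n(\Md{M})=\dim\Int(\Md{M};\T',\T'')$ for a weight module $\Md{M}$. Let $\bar n(\Md{M})$ be the sum of the values of $n$ on the composition factors of $\Md{M}$. We must show that $n=\bar n$, and we may assume that $v>1$.

An intertwining map that vanishes on a submodule descends to the quotient. Thus $n$ is subadditive on short exact sequences and $n\le\bar n$. Suppose that equality holds for projectives. Writing $\Md{M}=\Md{P}/\Md{K}$ with $\Md{P}$ projective, we get
\begin{equation}
\bar n(\Md{P})=n(\Md{P})\le n(\Md{M})+n(\Md{K})\le\bar n(\Md{M})+\bar n(\Md{K})=\bar n(\Md{P}),
\end{equation}
so equality holds for $\Md{M}$. It is therefore enough to prove that $n(\Md{P})\ge\bar n(\Md{P})$ when $\Md{P}$ is the projective cover of an atypical irreducible $\Md{D}$.

Write the standard modules in \eqref{eq:proj} as $\Md{S}_j=\CS{i_j}{p_j;r_j,s_j}$, noting that the $p_j$ are rational. Choose a transcendental number $\epsilon$ and put
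\begin{equation}
K=\overline{\QQ}(\epsilon),\qquad O=\overline{\QQ}[\epsilon]_{(\epsilon)},\qquad\Md{S}_j^\epsilon=\CE{i_j}{p_j+\epsilon;r_j,s_j}.
\end{equation}
The two modules $\Md{S}_j^\epsilon$ are irreducible and inequivalent. Comparing \eqref{eq:fusD}, \eqref{eq:fusE} and \eqref{eq:std}, we see that $n_j=n(\Md{S}_j^\epsilon)$ equals $\bar n(\Md{S}_j)$. Hence $n_1+n_2=\bar n(\Md{P})$.

The algebra $\Muv$ and the modules $\T'$ and $\T''$ are defined over $\overline{\QQ}$, while the $\Md{S}_j^\epsilon$ are defined over $K$. We now work with these forms. The Jacobi identity is a system of linear equations over $K$, so each $\Int(\Md{S}_j^\epsilon;\T',\T'')$ has a basis defined over $K$. Together, these bases define a single intertwining map $I$ on
\begin{equation}
\Md{X}=(\Md{S}_1^\epsilon)^{\oplus n_1}\oplus(\Md{S}_2^\epsilon)^{\oplus n_2}.
\end{equation}
By linear independence, $I$ vanishes on no irreducible submodule. It is thus injective on the vectors of each parity. Let $\Md{X}_O$ be the $O$-span of the vectors $m$ of definite parity for which all matrix elements of $I(m)$ lie in $O$. By the first remark in Section~\ref{sec:int}, $\Md{X}_O$ is preserved by the modes of $\Muv$.

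We check that $\Md{X}_O$ spans $\Md{X}$ over $K$. Let $m$ be the highest-weight vector of a summand and let $Y$ be the $O[L_{-1}]$-span of
\begin{equation}\label{eq:four}
m,\qquad G^+_{-1/2}m,\qquad G^-_{-1/2}m,\qquad G^+_{-1/2}G^-_{-1/2}m.
\end{equation}
Then $Y$ is preserved by $L_{\ge-1}$, $J_{\ge0}$ and $G^\pm_{\ge-1/2}$. The (anti)commutator of a twisted mode of $T$, $J$ or $G^\pm$ with an element of $I(Y)$ therefore lies in $I(Y)$. Moreover, $I(L_{-1}y)=[L_0,I(y)]-I(L_0y)$. Every matrix element of $I(m)$ is consequently an $O$-linear combination of four numbers: the matrix elements of $I$, on the vectors \eqref{eq:four}, between the ground states of $\T'$ and $\T''$. Hence $\epsilon^bm\in\Md{X}_O$ for large $b$, as required.

Now group the joint eigenspaces of parity, $J_0$ and $L_0$ in $\Md{X}$ according to their eigenvalues modulo $\epsilon$. This gives finite-dimensional subspaces $\Md{X}^\alpha$. On any given vector, the projections onto them are polynomials over $O$ in these operators, so $\Md{X}_O=\bigoplus_\alpha(\Md{X}_O\cap\Md{X}^\alpha)$. Finitely many matrix elements of $I$ separate the points of $\Md{X}^\alpha$, so $\Md{X}_O\cap\Md{X}^\alpha$ embeds in a free $O$-module of finite rank. It is therefore free of rank $\dim_K\Md{X}^\alpha$.

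It follows that the $\Muv$-module $\overline{\Md{X}}=(\Md{X}_O/\epsilon\Md{X}_O)\otimes_{\overline{\QQ}}\CC$ has the same character and supercharacter as $\Md{S}_1^{\oplus n_1}\oplus\Md{S}_2^{\oplus n_2}$. These determine the multiplicities of the irreducible highest-weight modules, so $\overline{\Md{X}}$ has finite length and contains $\Md{D}$ exactly $n_1+n_2$ times. All eigenvalues of $J_0$ on $\Md{X}$ lie in $\epsilon/t+\QQ$, so $J_0$ is a scalar on each $\Md{X}^\alpha$. Thus $\overline{\Md{X}}$ is a weight module.

Finally, $I$ reduces modulo $\epsilon$ to an intertwining map on $\overline{\Md{X}}$. By the definition of $\Md{X}_O$, this reduction is still injective on the vectors of each parity. Composing with it embeds $\operatorname{Hom}(\Md{P},\overline{\Md{X}})$ in $\Int(\Md{P};\T',\T'')$. As $\Md{P}$ is the projective cover of $\Md{D}$, we conclude that
\begin{equation}
n(\Md{P})\ge\dim\operatorname{Hom}(\Md{P},\overline{\Md{X}})=n_1+n_2=\bar n(\Md{P}).
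\end{equation}
This proves the first assertion of part (iv).

\subsection{The action of the fusion ring}

Consider the ring spanned over $\ZZ[\Pi]/(\Pi^2-1)$ by symbols $(r,b)$, with $1\le r\le u-1$ and $1\le b\le2v-1$, that multiply with the coefficients $\mathrm{N}^{(u)}\mathrm{N}^{(2v)}$. Impose the relation $(u-1,2v-1)=\Pi^v$. The elements $\Pi^s(r,2s+1)$ are then a $\ZZ$-basis of the subring with $b$ odd. We identify them with the classes of the $\T_{r,s}$, which is consistent with \eqref{eq:flip}. Our results say that fusing with a weight module $\Md{M}$ is multiplication by an element $\chi(\Md{M})$, where $\chi$ is additive and
\begin{equation}
\chi\bigl(\CD{i}{p;r,s}\bigr)=\Pi^{s+i/2}(r,2s+1),\qquad\chi\bigl(\CE{i}{p;r,s}\bigr)=\Pi^{s+i/2}(1,2)(r,2s).
\end{equation}

It remains to see that $\chi$ respects the Grothendieck fusion rules of \cite[Sec.~6.3]{CLRW}, which were proved in \cite{CMY,Cre,NORW}. To state them briefly, we drop $p$ and write $\Pi$ for parity reversal. We also drop the $r$-labels, which always combine through $\mathrm{N}^{(u)}$. Let $d_s$ and $e_s$ be the atypical and typical classes with $i=0$, and put $e_{s,s'}=\sum_{s''}\Nf{v}{s,s'}{s''}e_{s''}$. The rules are
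\begin{equation}\label{eq:gr}
\begin{gathered}
e_se_{s'}=e_{s,s'-1}+2\Pi e_{s,s'}+e_{s,s'+1},\qquad e_sd_{s'}=\Pi e_{s,s'}+e_{s,s'+1},\\
d_sd_{s'}=\begin{cases}\Pi e_{s,s'}+d_{s+s'},&s+s'<v,\\ \Pi e_{s+1,s'+1}+\Pi\bar d_{s+s'-v+1},&s+s'\ge v,\end{cases}
\end{gathered}
\end{equation}
where the bar replaces $r''$ by $u-r''$.

Write $\ang{b}$ for the second label of $(r,b)$, with $\ang{0}=\ang{2v}=0$. The definition of the fusion coefficients gives $\chi(e_{s,s'})=\Pi^{s+s'+1}\ang{2s}\ang{2s'}$. The first two rules in \eqref{eq:gr} are then respected because $\ang{2}\ang{b}=\ang{b-1}+\ang{b+1}$. The third is respected because
\begin{equation}
\ang{2s+1}\ang{2s'+1}=\begin{cases}\ang{2s}\ang{2s'}+\ang{2s+2s'+1},&s+s'<v,\\ \ang{2s+2}\ang{2s'+2}+\ang{4v-2s-2s'-3},&s+s'\ge v,\end{cases}
\end{equation}
and $(r,b)=\Pi^v(u-r,2v-b)$. Thus $\chi(\Md{M}\times\Md{M}')=\chi(\Md{M})\chi(\Md{M}')$. By complete reducibility, this finishes the proof of the theorem.

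We remark that when $v>1$, \eqref{eq:fusE} couples any two twisted irreducibles to a continuum of inequivalent typicals. Two twisted modules therefore have no fusion product of finite length.

\appendix

\section{Twisted fusion rules for the $\slt$ minimal models}\label{app:sl2}

Let $\Md{N}$ be $\Md{D}_{r,s}$ or $\Md{E}_{\lambda;r,s}$, let $U$ be its space of ground states and let $U^*$ be the full dual $\slt$-module. Put
\begin{equation}
\lambda'=\lambda_{r',s'},\qquad\lambda''=\lambda_{r'',s''},\qquad\mu=\lambda'-\lambda'',\qquad\ell=r-ts.
\end{equation}
We compute the dimension of $\Int=\Int(\Md{N};\Md{L}(\lambda'),\Md{L}(\lambda''))$. For $\Md{N}=\Md{D}_{r,s}$, this reproduces the rules of \cite{AY,FM}.

\subsection{Reduction to ground states}

First work over the universal affine algebra. Replace $\Md{N}$ by the module induced from $U$, replace $\Md{L}(\lambda')$ by the Verma module, and replace $\Md{L}(\lambda'')$ by the dual Verma module. An intertwining map is then a functional on a tensor product of three induced modules that is invariant under
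\begin{equation}
(H\otimes R)\oplus(E\otimes z^{1/2}R)\oplus(F\otimes z^{1/2}R),\qquad R=\CC[z^{\pm1},(z-1)^{-1}].
\end{equation}
The elements of this Lie algebra realise arbitrary polar parts at $0$, $1$ and $\infty$, and only the multiples of $H\otimes1$ have none. Let $w_0$ and $w_0^*$ be the highest-weight vectors at $0$ and $\infty$. It follows that $I\mapsto\phi=\ang{w_0^*,I(\cdot)w_0}$ is a bijection onto the space of $\phi\in U^*$ with $H\phi=\mu\phi$.

For $m\in U$, we have $[X_n,I(m)]=I(Xm)$ for all modes $X_n$ of $X=E,H,F$. So if $S$ is a polynomial in creation modes, then $\ang{w_0^*,I(\cdot)Sw_0}=\pi(S)\phi$, where $\pi$ forgets mode indices. A singular vector $Sw_0$ generates a Verma submodule. By the same bijection, $I$ vanishes on this submodule if and only if $\pi(S)\phi=0$. The maximal submodule is generated by two singular vectors $S_1w_0$ and $S_2w_0$ \cite{KW}. Hence $I$ descends to $\Md{L}(\lambda')$ if and only if $\pi(S_1)\phi=\pi(S_2)\phi=0$.

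No further condition arises. Indeed, if $A$ lies in the maximal ideal of the universal affine algebra, then the second series in \eqref{eq:three} now vanishes, so the other two do as well. The vanishing of the first shows that the image of $I$ spans an $\Auv$-module. By complete reducibility, this lies in the socle $\Md{L}(\lambda'')$. The vanishing of the third shows that $I$ descends to the largest quotient of the induced module that is an $\Auv$-module. This quotient is generated by $U$ and has $\Md{N}$ as a direct summand, by complete reducibility for $\Md{D}_{r,s}$ and by projectivity for $\Md{E}_{\lambda;r,s}$. It is therefore $\Md{N}$, and
\begin{equation}\label{eq:solve}
\Int\cong\{\phi\in U^*:H\phi=\mu\phi,\ \pi(S_1)\phi=\pi(S_2)\phi=0\}.
\end{equation}

\subsection{The singular vectors}

The singular vectors were found by Malikov, Feigin and Fuchs \cite{MFF}, and their projections by Fuchs \cite{Fuc}; see also \cite{DLM}. With $P_\alpha=FE-\alpha H-\alpha(\alpha+1)$, the projections are
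\begin{equation}
\pi(S_1)=\prod_{i=0}^{r'-1}\prod_{j=1}^{s'}P_{i+jt}\cdot F^{r'},\qquad\pi(S_2)=\prod_{i=1}^{u-r'}\prod_{j=1}^{v-1-s'}P_{-i-jt}\cdot E^{u-r'}.
\end{equation}
By \eqref{eq:cas}, $4P_\alpha=\ell^2-(H+1+2\alpha)^2$ on $U^*$. Put $\nu(i,j)=\mu+1-2i+2jt$, which is invariant under $(i,j)\mapsto(i+u,j+v)$. For $\phi$ of weight $\mu$, we then have, up to non-zero constants,
\begin{equation}\label{eq:proj2}
\pi(S_1)\phi=\prod_{(i,j)\in R_1}\bigl(\ell^2-\nu(i,j)^2\bigr)\,F^{r'}\phi,\qquad\pi(S_2)\phi=\prod_{(i,j)\in R_2}\bigl(\ell^2-\nu(i,j)^2\bigr)\,E^{u-r'}\phi.
\end{equation}
Here, the two rectangles in $\ZZ^2$, and an adjacent edge for each, are
\begin{equation}
\begin{aligned}
R_1&=[1,r']\times[1,s'],&R_2&=[r'+1,u]\times[s'+1,v-1],\\
R_1^0&=[1,r']\times\{0\},&R_2^0&=[r'+1,u]\times\{v\}.
\end{aligned}
\end{equation}
Let $Z_\pm\subset\ZZ^2$ be the set where $\nu=\pm\ell$. Each is empty or a coset of $\ZZ(u,v)$, so it has at most one point with $1\le i\le u$. Moreover, $Z_-=Z_++(r,s)$.

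By \eqref{eq:cas}, a weight vector killed by $F$ has weight $1\pm\ell$, and one killed by $E$ has weight $-1\pm\ell$. In $F^{r'}\phi$, one of the factors $F$ acts on the weight $1\pm\ell$ exactly when $Z_\pm$ meets $R_1^0$. In $E^{u-r'}\phi$, one of the factors $E$ acts on the weight $-1\pm\ell$ exactly when $Z_\pm$ meets $R_2^0$.

\subsection{Highest-weight modules}

Let $\Md{N}=\Md{D}_{r,s}$ with $s\ge1$. Each of $E$, $H$ and $F$ has a non-zero $f$-component. The Verma module $U$ is thus freely generated by its highest-weight vector over each of $\CC[E]$, $\CC[H]$ and $\CC[F]$. In $U^*$, every $H$-eigenspace is therefore one-dimensional, as are $\ker E$ and $\ker F$. Applying $H-2E=2e-h$ and $H+2F=2e+h$ to the highest-weight vector shows that $\ker E$ has weight $\ell-1$ and $\ker F$ has weight $1-\ell$.

Consequently, $\pi(S_1)$ kills the weight space $\mu$ if and only if $Z_+$ meets $R_1$ or $Z_-$ meets $R_1\cup R_1^0$. Likewise, $\pi(S_2)$ kills it if and only if $Z_-$ meets $R_2$ or $Z_+$ meets $R_2\cup R_2^0$. The same set $Z_\pm$ cannot serve for both. As $Z_-=Z_++(r,s)$ and $0<r<u$, we find that $\dim\Int=1$ when $Z_+$ has a point $(i,j)$ satisfying one of
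\begin{align}
&r'+1-u\le i\le0,&&1\le i+r\le r',&&s'+1-v\le j\le0,&&0\le j+s\le s';\label{eq:caseA}\\
&1\le i\le r',&&r'+1\le i+r\le u,&&1\le j\le s',&&s'+1\le j+s\le v-1.\label{eq:caseB}
\end{align}
Otherwise, $\Int=0$. In \eqref{eq:caseA}, we have translated $R_2\cup R_2^0$ by $-(u,v)$.

The same criterion holds for $s=0$, when $U$ is finite-dimensional. Then $\mu$ is a weight exactly when some $(i,0)\in Z_+$ has $i\le0<i+r$, and in that case the scalars in \eqref{eq:proj2} are non-zero. The conditions $F^{r'}\phi=0$ and $E^{u-r'}\phi=0$ become $i+r\le r'$ and $i\ge r'+1-u$. This is \eqref{eq:caseA}, while \eqref{eq:caseB} has no solutions.

Now, $(i,j)\in Z_+$ means that
\begin{equation}\label{eq:target}
r''-ts''=(r'-r+1-2i)-t(s'-s-2j).
\end{equation}
In case \eqref{eq:caseA}, put $(\rho,\sigma)=(r'-r+1-2i,\,s'-s-2j)$. In case \eqref{eq:caseB}, put $(\rho,\sigma)=(2i+r-r'-1,\,2j+s-s'-1)$. In both cases, the inequalities become
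\begin{equation}
|r-r'|<\rho<\min\{r+r',2u-r-r'\},\qquad|s-s'|\le\sigma\le\min\{s+s',2v-2-s-s'\},
\end{equation}
with $r+r'+\rho$ odd. The sum $s+s'+\sigma$ is even in the first case and odd in the second. Together, the two cases thus give each pair with $\Nf{u}{r,r'}{\rho}\,\Nf{2v}{2s+1,2s'+1}{2\sigma+1}=1$ exactly once. By \eqref{eq:target}, $(r'',s'')$ is $(\rho,\sigma)$ in the first case and $(u-\rho,v-1-\sigma)$ in the second. For given $(r'',s'')$, the cases exclude each other because they involve different residues of $i$ modulo $u$. In view of \eqref{eq:flip}, these are the multiplicities in \eqref{eq:fusD}.

\subsection{Relaxed modules}

Let $\Md{N}=\Md{E}_{\lambda;r,s}$. In a basis of $h$-eigenvectors of $U$, an eigenvalue equation for $E$, $H$ or $F$ on $U^*$ is a three-term recursion whose outer coefficients never vanish. Every $H$-eigenspace of $U^*$ is therefore two-dimensional, as are $\ker E$ and $\ker F$.

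On $\ker E$, we have $(H+1)^2=\ell^2\ne0$. If $H$ were a scalar there, then $H-2E=2e-h$ would have a two-dimensional eigenspace. This is impossible, since its eigenvalue equation determines the value of $\phi$ on each basis vector from its value on the preceding one. Hence $\ker E$ is one-dimensional in each of the weights $-1\pm\ell$. Similarly, $\ker F$ is one-dimensional in each of the weights $1\pm\ell$.

It follows from \eqref{eq:solve} and \eqref{eq:proj2} that $\Int=0$ unless one of $Z_\pm$ meets $R_1\cup R_1^0$ and the other meets $R_2\cup R_2^0$. Suppose that this happens. As $0<s<v$, at most one of the two points lies on an edge. If neither does, then both scalars in \eqref{eq:proj2} vanish and $\dim\Int=2$. If one does, then $\dim\Int=1$.

Finally, replacing $(r,s)$ by $(u-r,v-s)$ negates $\ell$ and so exchanges $Z_+$ with $Z_-$. If neither point lies on an edge, the criterion for highest-weight modules holds for both $\Md{D}_{r,s}$ and $\Md{D}_{u-r,v-s}$. If one does, it holds for exactly one of them. In all other configurations, it holds for neither. The dimension of $\Int$ for $\Md{E}_{\lambda;r,s}$ is therefore the sum of its dimensions for $\Md{D}_{r,s}$ and $\Md{D}_{u-r,v-s}$.

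\end{document}
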